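\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\End}{End}

\title[Contact Flexibility in Sasaki Geometry]{Contact Flexibility in Sasaki Geometry: Basic Hodge Numbers and $\cS$-Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the basic Hodge numbers of a Sasaki manifold are not invariants of its contact structure. In fact, in any fixed range of degrees and all large dimensions, the only linear combinations of them that are contact invariants are the combinations of Betti numbers. In particular, the vanishing of $h^{0,2}_B$ is not a contact invariant. In addition, in every odd dimension at least $9$ we find a simply connected contact manifold that carries both an $\cS$-stable and an $\cS$-unstable Sasakian structure. These results follow from a flexibility theorem: every simply connected polarized semiprojective variety gives Sasaki manifolds that retain its Hodge numbers, while their contact structures depend only on its polarized homotopy type.
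\end{abstract}

\maketitle

\section{Introduction}

The Hodge numbers of a compact K\"ahler manifold are constant under K\"ahler deformations, but they are not determined by the smooth manifold. Hirzebruch asked which of their linear combinations are topological, and this was answered by Kotschick and Schreieder \cite{KoSc13}. A similar picture has developed for the basic Hodge numbers $h^{p,q}_B$ of a compact Sasaki manifold $(M,\cS)$. The basic Betti numbers depend only on $M$ (\cite{BG08}, Theorem 7.4.14). Goertsches, Nozawa and T\"oben \cite{GNT16} proved that the $h^{p,q}_B$ depend only on the CR structure, and Ra\'zny \cite{Raz21} proved that they are constant in every smooth family of Sasakian structures. On the other hand, they are not determined by $M$ \cite{GNT16,KoPl22}.

These numbers matter for deformation theory. Nozawa \cite{Noz14} identified the $(0,2)$ part of the basic Euler class as an obstruction for a deformation of the Reeb flow to remain Sasakian. Boyer, Huang and T{\o}nnesen-Friedman \cite{BHT21} call $\cS$ {\it $\cS$-stable} when all small deformations remain Sasakian, and ask which structures have this property. They show that $b_1(M)=h^{0,2}_B=0$ is sufficient for stability under transverse K\"ahler deformations, and they exhibit smooth manifolds that carry structures of both kinds.

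Between the smooth manifold and the deformation class of $\cS$ lies the contact structure $\cD=\ker\eta$. By Gray's Theorem it does not change under Sasakian deformations, so contact invariance would explain the invariance theorems of \cite{GNT16} and \cite{Raz21} at once. This leads to

\begin{question}\label{quest}
Which basic Hodge numbers are determined by the contact structure? Is $\cS$-stability determined by it?
\end{question}

The relation between basic Hodge numbers and the contact structure was raised and left open by Kotschick and Placini \cite{KoPl22}. In their examples with different Hodge numbers the contact structures are either inequivalent or cannot be compared. Our first main result settles the contact version of Hirzebruch's problem when the dimension is large compared with the degree.

\begin{theorem}\label{hirzthm}
For every $D$ there is an $n_0$ such that the following holds for $n\geq n_0$. A linear combination of the numbers $h^{p,q}_B$ with $p+q\leq D$ is a contact invariant of compact simply connected Sasaki manifolds of dimension $2n+1$ if and only if, modulo the relations $h^{p,q}_B=h^{q,p}_B$, it is a linear combination of basic Betti numbers. In particular, no $h^{p,q}_B$ with $p+q\geq 2$ is a contact invariant.
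\end{theorem}

The two basic cases can be stated more precisely.

\begin{theorem}\label{hodgethm}
Let $s$ be a positive integer.
\begin{enumerate}
\item In every sufficiently large odd dimension there is a closed simply connected contact manifold with compatible Sasakian structures $\cS_0,\ldots,\cS_s$ such that $h^{0,2}_B(\cS_j)=j$.
\item In every odd dimension at least $13$ there is a closed simply connected contact manifold with compatible regular Sasakian structures $\cS_0,\ldots,\cS_s$ whose numbers $h^{0,3}_B$ are pairwise distinct.
\end{enumerate}
\end{theorem}

By \cite{Raz21} these structures lie in distinct deformation classes. The examples are links of isolated singularities with a $\C^*$ action, so they also show that the contact structure of such a link does not determine the Hodge numbers of its mixed Hodge structure. Our second main result answers the other half of Question \ref{quest}.

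\begin{theorem}\label{stabthm}
In every odd dimension at least $9$ there is a closed simply connected contact manifold with two compatible regular Sasakian structures, one $\cS$-stable and the other $\cS$-unstable.
\end{theorem}

The difficulty in all three theorems is to produce contactomorphisms. The usual method, as in \cite{Boy13,BoPa14}, is to lift a symplectomorphism between the quotients by Reeb flows. We do not compare the quotients at all. Instead we construct Sasaki manifolds that have subcritical Stein fillings, to which an $h$-principle applies. The input is a {\it semiprojective variety}, that is, a smooth variety with a $\C^*$ action which is projective over an affine cone (Definition \ref{semidef}). Smooth projective varieties are a special case.

\begin{theorem}\label{flexthm}
Let $(U_0,L_0),\ldots,(U_s,L_s)$ be simply connected polarized semiprojective varieties, and suppose that there are homotopy equivalences $f_i:U_0\to U_i$ with $f_i^*c_1(L_i)=c_1(L_0)$. Then for every sufficiently large $n$ there is a closed simply connected contact manifold of dimension $2n+1$ with compatible quasiregular Sasakian structures $\cS_0,\ldots,\cS_s$ such that
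\begin{equation}\label{hodgeeq}
h^{p,q}_B(\cS_i)=\sum_{j\geq 0}h^{p-j,q-j}(U_i)\qquad\text{for } p+q\leq n.
\end{equation}
If the $U_i$ are projective of dimension $d\geq 1$, this holds for every $n\geq 2d$, with $\cS_i$ regular over a $\PP^{n-d}$-bundle on $U_i$.
\end{theorem}

Several ideas in the proof come from elsewhere. Subcritical complements of ample divisors were studied by Biran and Cieliebak \cite{BiCi01}. Biran and Jerby (\cite{BiJe13}, Theorem 6.A) proved that the complement of a smooth hyperplane section of a manifold with small dual is subcritical, and for projective $U_i$ our fillings are of this type. Replacing a variety by an affine bundle with affine total space is Jouanolou's device \cite{Jou73}. The passage from a tangential homotopy equivalence to a diffeomorphism goes back to Mazur \cite{Maz61}, and the $h$-principle is that of Cieliebak and Eliashberg \cite{CiEl12}. What we add is a Sasakian degeneration with prescribed stable tangent bundle over any semiprojective base, and the examples. Noncompact bases are essential for Theorem \ref{hirzthm}, since for a projective manifold the Hodge--Riemann relations recover $h^{0,2}$ from the polarized homotopy type.

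\begin{remark}
Our results do not decide whether the basic Hodge numbers are contact invariants in dimensions $5$ to $11$, nor whether $\cS$-stability is one in dimensions $5$ and $7$. We have not estimated $n_0$.
\end{remark}

\section{Sasakian Links and Subcritical Stein Domains}

We refer to \cite{BG08} for Sasaki geometry and to \cite{CiEl12} for Stein and Weinstein domains. A Sasakian structure $(\xi,\eta,\Phi,g)$ is {\bf compatible} with a cooriented contact structure $\cD$ if $\eta$ is a positive contact form for $\cD$.

\subsection{Links}
By a {\bf cone} we mean a closed subvariety $Y\subset\C^K$ that is invariant under a diagonal $\C^*$ action with positive weights, and such that $Y\setminus 0$ is smooth and connected. Let $\dim Y=n+1$. The {\bf link} $M=Y\cap S^{2K-1}$ inherits a quasiregular Sasakian structure from the weighted sphere. Its contact structure is the field of complex tangencies, and its Reeb field generates the action of $S^1\subset\C^*$. Its basic cohomology, with its Hodge decomposition, is the cohomology of the projective orbifold $X=(Y\setminus 0)/\C^*$. The following is standard.

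\begin{lemma}\label{linklem}
For $j\leq n$ the mixed Hodge structure on $H^j(Y\setminus 0,\Q)$ is pure of weight $j$, with Hodge numbers $h^{p,q}_B-h^{p-1,q-1}_B$.
\end{lemma}

\begin{proof}
The Euler class of $Y\setminus 0\to X$ is, up to sign, an ample class $\zeta$. By the Gysin sequence and the Hard Lefschetz Theorem, pullback identifies $H^j(Y\setminus 0,\Q)$ with $H^j(X,\Q)/\zeta H^{j-2}(X,\Q)$ for $j\leq n$. Pullback is a morphism of mixed Hodge structures.
\end{proof}

\subsection{Subcritical Stein Domains}
A compact complex manifold with boundary, of complex dimension $n+1$, is a {\bf subcritical Stein domain} if it has a strictly plurisubharmonic Morse function with the boundary as its regular maximal level and with all indices at most $n$. Such a function defines a subcritical Weinstein structure, which induces on the boundary the contact structure of complex tangencies. We need the subcritical case of the uniqueness theorem for flexible Weinstein structures.

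\begin{theorem}[\cite{CiEl12}, Theorem 14.5]\label{CEthm}
Two subcritical Weinstein structures on a compact domain of real dimension at least $6$ are Weinstein homotopic if their symplectic forms are homotopic through nondegenerate $2$-forms.
\end{theorem}

\begin{lemma}\label{uniqlem}
Let $A$ and $A'$ be simply connected subcritical Stein domains of complex dimension $n+1\geq 3$. Suppose that $f:A\to A'$ is a homotopy equivalence such that $TA$ and $f^*TA'$ are stably isomorphic complex vector bundles. Then $\partial A$ and $\partial A'$ are simply connected and contactomorphic.
\end{lemma}

\begin{proof}
Each domain is a handlebody with a spine of dimension at most $n$, and can be isotoped into any neighborhood of its spine. The spines have codimension at least $n+2\geq 4$, so the boundaries are simply connected.

The bundles $TA$ and $f^*TA'$ are in the stable range, hence isomorphic. By the Smale--Hirsch theorem, $f$ is homotopic to an immersion of $A$ into the interior of $A'$ whose differential is homotopic, through real bundle isomorphisms, to a complex linear one. Since $2n<\dim_\R A'$, a small regular homotopy makes this immersion injective on the spine, and thus on a neighborhood of it. After shrinking $A$ we have an embedding. The complement of its interior is a cobordism from $\partial A$ to $\partial A'$. It is simply connected by general position, and its homology relative to $\partial A$ is $H_*(A',A)=0$. By the $h$-cobordism theorem it is a product, so the embedding is isotopic to a diffeomorphism $A\to A'$.

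This diffeomorphism pulls back the complex structure of $A'$ to an almost complex structure homotopic to that of $A$. Hence Theorem \ref{CEthm} applies. A Weinstein homotopy restricts to a path of contact structures on the boundary, and Gray's Theorem finishes the proof.
\end{proof}

\section{The Sasaki Manifolds of a Semiprojective Variety}

\subsection{Semiprojective Varieties}
We use the term in the following sense, cf. \cite{HaRV15}.

\begin{definition}\label{semidef}
A {\bf semiprojective variety} is a smooth connected quasiprojective variety $U$ with an algebraic $\C^*$ action and a proper morphism $\rho=(\rho_1,\ldots,\rho_k):U\to\C^k$ such that $\rho_i(\lambda u)=\lambda^{w_i}\rho_i(u)$ with $w_i>0$. Its {\bf core} is $C=\rho^{-1}(0)$. A {\bf polarization} is an ample line bundle $L$ on $U$.
\end{definition}

A smooth projective variety is semiprojective with $k=0$ and the trivial action. Products of polarized semiprojective varieties are again of this kind. We may replace the $\rho_i$ by powers, and we may increase $k$ by appending zero functions.

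\subsection{A Cone and its Smoothing}\label{constr}
Let $(U,L)$ be a polarized semiprojective variety of dimension $d$, and put
$$Q=TU\oplus\cO^{\oplus(k+1)}.$$
Choose $m$ so large and divisible that $L^m$ is $\C^*$-linearized and very ample, and $Q\otimes L^m$ is globally generated. We write $\lambda_*$ for the induced action of $\lambda\in\C^*$ on these bundles, with the trivial linearization on $\cO$. A section $e$ is homogeneous of weight $c$ if $e(\lambda u)=\lambda^c\lambda_*e(u)$. Every algebraic section is a finite sum of homogeneous ones. So we can choose
\begin{enumerate}
\item homogeneous sections $\sigma_1,\ldots,\sigma_a$ of $L^m$ that embed $U$ in $\PP^{a-1}$;
\item homogeneous sections $e_1,\ldots,e_N$ of $Q\otimes L^m$, of weights $c_1,\ldots,c_N$, that generate this bundle.
\end{enumerate}
Zero sections are allowed in (2), so $N$ can be any large integer. We define $n$ by $N=n+k+2$, and we require $n\geq\max(2d,2)$.

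If $U$ is projective, every section has weight $0$. A globally generated bundle of rank $d+1$ on a $d$-fold is generated by $2d+1$ general sections. In this case, therefore, every $n\geq\max(2d,2)$ is allowed, and the $e_\alpha$ may be taken general.

Let $V$ be the total space of $(L^{-m})^{\oplus N}$, with points $(u,\varphi_1,\ldots,\varphi_N)$. The bundle map
$$\beta:V\to Q,\qquad \beta(u,\varphi)=\sum_\alpha\varphi_\alpha e_\alpha(u),$$
is surjective, and its kernel $F$ has rank $r=n+1-d$. For $t\in\C$ we define
\begin{equation}\label{Wt}
W_t=\{(u,\varphi)\in V ~|~ \beta(u,\varphi)=(0;\rho_1(u),\ldots,\rho_k(u),t)\},
\end{equation}
where the first entry is the zero vector of $T_uU$. These varieties form a smooth family of affine bundles over $U$, modeled on $F$ and of dimension $n+1$. As smooth complex vector bundles, $TW_0$ is the pullback of $TU\oplus F$, and $F\oplus Q\approx(L^{-m})^{\oplus N}$. Thus, omitting pullbacks,
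\begin{equation}\label{tangent}
TW_0\oplus\C^{k+1}\approx (L^{-m})^{\oplus N}.
\end{equation}
The summand $TU$ was put into $Q$ in order to obtain this formula.

Choose a common multiple $w$ of the $w_i$ with $w-c_\alpha+{\rm wt}(\sigma_j)>0$ for all $\alpha,j$. We take the $\rho_i$ in \eqref{Wt} to have been replaced by the powers that have weight $w$. In the projective case we take $w=1$. Let $\C^*$ act on $V$ by $\varphi_\alpha\mapsto\lambda^{w-c_\alpha}\lambda_*\varphi_\alpha$. Then $\beta\circ\lambda=\lambda^w\lambda_*\circ\beta$, so $W_0$ is invariant. Finally, define
$$\iota:V\to\C^K,\qquad \iota(u,\varphi)=\bigl(\rho(u),(\varphi_\alpha\sigma_j(u))_{\alpha,j}\bigr).$$

\begin{lemma}\label{conelem}
The image $Y=\iota(W_0)$ is a cone, and $\iota$ maps $W_0\setminus C$ isomorphically onto $Y\setminus 0$, where the core $C$ is viewed in the zero section of $V$. For $t\neq 0$ the map $\iota$ is a closed embedding of $W_t$ which sends the fibers of $W_t\to U$ to affine subspaces of dimension $r$.
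\end{lemma}

\begin{proof}
The map $\iota$ is proper, because $\rho$ is proper and the $\sigma_j$ have no common zero. It is affine and injective on each fiber of $V$. Away from the zero section it is an embedding: a nonzero row of the matrix $(\varphi_\alpha\sigma_j(u))$ recovers the image of $u$ in $\PP^{a-1}$, and then the matrix recovers $\varphi$. By \eqref{Wt}, $W_t$ misses the zero section when $t\neq 0$, and $W_0$ meets it exactly in $C=\iota^{-1}(0)$. The components of $\iota$ are homogeneous of positive weight by the choice of $w$.
\end{proof}

Let $M^{2n+1}$ be the link of $Y$. When $U$ is projective we have $W_0=F$, with $\C^*$ acting by scalar multiplication. Then $M$ is the unit sphere bundle of $F$, and it is regular over the bundle of lines $\PP(F)$.

\begin{proposition}\label{fillprop}
The contact manifold $M$ is the boundary of a subcritical Stein domain $A$. There is a homotopy equivalence $A\to U$ under which $TA\oplus\C^{k+1}$ is the pullback of $(L^{-m})^{\oplus N}$.
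\end{proposition}

\begin{proof}
For $t\in\C$ and $v\in\C^K$ put $\psi_v=|\iota-v|^2$ and $A_{t,v}=W_t\cap\{\psi_v\leq 1\}$. The action of $\R^+\subset\C^*$ shows that $1$ is a regular value of $\psi_0$ on $W_0$, and that $A_{0,0}$ is a deformation retract of $W_0$. So the projection $A_{0,0}\to U$ is a homotopy equivalence, and $\partial A_{0,0}=M$.

Since $\iota$ is proper, the $A_{t,v}$ form a smoothly trivial family of compact complex manifolds with boundary for $(t,v)$ in a small ball. The map $\iota$ is an embedding near each boundary, so the boundaries are strictly pseudoconvex. By Gray's Theorem they are all contactomorphic to $M$.

Now take $t\neq 0$ and $v$ general, and put $A=A_{t,v}$. By Lemma \ref{conelem}, $\psi_v$ is a strictly plurisubharmonic Morse function on $W_t$. Through each critical point passes an affine subspace of complex dimension $r$ contained in $\iota(W_t)$, and the Hessian of $\psi_v$ is positive definite along it. So the index is at most $2(n+1)-2r=2d\leq n$, and $A$ is subcritical. The last statement follows from \eqref{tangent}, since the complex tangent bundles vary continuously in the family.
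\end{proof}

\subsection{Proof of Theorem \ref{flexthm}}
We first compute the Hodge numbers of $M$. The core has complex codimension at least $r$ in $W_0$, and $2r-2\geq n$. Hence for $j\leq n$ the pullback maps
$$H^j(U,\Q)\to H^j(W_0,\Q)\to H^j(W_0\setminus C,\Q)=H^j(Y\setminus 0,\Q)$$
are isomorphisms of mixed Hodge structures. Since $n\geq 2d$, Lemma \ref{linklem} recovers the known fact that $H^j(U,\Q)$ is pure of weight $j$ for all $j$. It also gives $h^{p,q}(U)=h^{p,q}_B-h^{p-1,q-1}_B$ for $p+q\leq n$, which is \eqref{hodgeeq}.

Now perform the construction for all the $(U_i,L_i)$ with the same $k$, $m$ and $n$. Line bundles are classified topologically by $c_1$, so $f_i^*L_i\approx L_0$. By Proposition \ref{fillprop}, $f_i$ induces a homotopy equivalence between the subcritical fillings that preserves their stable complex tangent bundles. By Lemma \ref{uniqlem} the links are simply connected and contactomorphic. We obtain the $\cS_i$ by pulling back their Sasakian structures to one of them. \qed

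\begin{remark}
The birational type of the quotient can change drastically. Let $U_0$ be a del Pezzo surface of degree $1$, polarized by $-K$. Let $U_1$ be a deformation of the Barlow surface with ample canonical bundle \cite{CaLe97}, polarized by $K$. In both cases the polarization is a characteristic vector of square $1$ with orthogonal complement $-E_8$. So the polarized lattices are isometric, and by the Whitehead--Milnor theorem Theorem \ref{flexthm} applies. We get a contact $9$-manifold that is regular Sasakian both over a rational variety and over a $\PP^2$-bundle on a surface of general type.
\end{remark}

\section{Basic Hodge Numbers}

\subsection{Two Threefolds with Different $h^{0,2}$}
Conjugating one factor in a finite quotient of a product is a familiar way to change Hodge numbers, but it does not preserve ample classes. On a noncompact variety this defect can be repaired by sliding a curve over an exceptional sphere.

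\begin{proposition}\label{threeprop}
There are simply connected polarized semiprojective threefolds $(U_\pm,L_\pm)$ with $h^{0,2}(U_+)=0$ and $h^{0,2}(U_-)=1$, and a homotopy equivalence $f:U_+\to U_-$ with $f^*c_1(L_-)=c_1(L_+)$.
\end{proposition}

\begin{proof}
{\it The varieties.} Let $\epsilon=e^{2\pi i/3}$ and $E=\C/\Z[\epsilon]$. Let $Z$ be the blowup of $E\times\C$ at the three points $(p,0)$ with $p$ of order two, and let $R_1,R_2,R_3$ be the exceptional curves. The automorphism $\gamma(z_1,z_2)=(\epsilon z_1,\bar\epsilon z_2)$ lifts to $Z$ and permutes the $R_i$ cyclically. We let $G=\Z_3$ act on $Z\times E$ in two ways, with generator $\gamma^{\pm1}\times\epsilon$, and denote the quotients by $T_\pm$.

Each action has nine fixed points. In flat coordinates $(z_1,z_2,z_3)$ centered at a fixed point, the generator is ${\rm diag}(\epsilon,\bar\epsilon,\epsilon)$ for the plus sign and ${\rm diag}(\bar\epsilon,\epsilon,\epsilon)$ for the minus sign. Using the coordinates $(z_1,z_2,z_3)$ on $T_+$ and $(z_2,z_1,z_3)$ on $T_-$, we identify all the singular points with the vertex of the same quotient $\C^3/G$. Fix a toric resolution of $\C^3/G$ which is the blowup of a monomial ideal supported at the vertex. Applying it at all the singular points gives projective resolutions $\pi:U_\pm\to T_\pm$. Let $D_\pm$ be the exceptional Cartier divisors of these blowups, so that $-D_\pm$ is $\pi$-ample.

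The $\C^*$ action on $z_2$ lifts to $U_\pm$, and $\rho=z_2^3$ is proper. So $U_\pm$ is semiprojective. The local resolution is simply connected, and blowing up a smooth center does not change the fundamental group. Hence $\pi_1(U_\pm)=\pi_1((E\times E)/G)$. This group is trivial by \cite{Arm68}, because $\Z[\epsilon]^2\rtimes G$ is generated by elements with fixed points in $\C^2$. The group $H^2(U_\pm,\Q)$ is the sum of $H^2(E\times E,\Q)^G$ and classes of divisors. The form $dz_1\wedge dz_3$ is invariant only for the minus sign, which gives the stated Hodge numbers.

{\it The polarizations.} A basis of $H_2(Z,\Z)$ is given by the $[R_i]$ and the class $[E]$ of $E\times\{1\}$. Let $\alpha$ be the class of the $\gamma$-invariant divisor $6(\{0\}\times\C)-\sum R_i$. Then
$$\alpha[E]=6,\qquad \alpha[R_i]=1,$$
and $\alpha$ has degree $3$ on the proper transform of $E\times\{0\}$. So the divisor is ample on every fiber of $z_2:Z\to\C$, and therefore ample. Adding $Z\times\{0\}$ to its pullback gives an ample divisor on $Z\times E$ that is invariant under both actions. A multiple of it descends to ample divisors $H_\pm$ on $T_\pm$. We put $L_\pm=\ell\pi^*H_\pm-D_\pm$, with the same large $\ell$ for both signs.

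{\it Conjugation.} Complex conjugation of $E\times\C$ lifts to an antiholomorphic involution $c$ of $Z$ with $c\gamma=\gamma^{-1}c$. So $c\times{\rm id}$ intertwines the two actions. In flat coordinates at a fixed point and at its image it is the real linear map $(\bar z_1,\bar z_2,z_3)$. The complex linear map $(z_2,z_1,z_3)$ intertwines the same two representations. The centralizer of $G$ in $GL(6,\R)$ is isomorphic to $GL(3,\C)$, which is connected. Therefore an equivariant isotopy, supported in small balls, makes $c\times{\rm id}$ equal to $(z_2,z_1,z_3)$ near each fixed point. The resulting map $T_+\to T_-$ respects our identifications with $\C^3/G$. So it lifts to a diffeomorphism $\hat c:U_+\to U_-$ which is biholomorphic near $D_+$ and takes $D_+$ to $D_-$.

{\it Sliding.} Let $\Delta\subset E$ be a closed disc about the point below $R_1$, disjoint from $\epsilon\Delta$ and $\epsilon^2\Delta$, and let $Z_\Delta\subset Z$ be its preimage. Relative to $\partial\Delta\times\C$, the space $Z_\Delta$ is homotopy equivalent to the complex obtained from $\partial\Delta\times\C$ by attaching the $2$-cell $\Delta\times\{1\}$ and wedging on the sphere $R_1$. Consider the self-map of this complex which fixes $\partial\Delta\times\C$, has degree $-1$ on $R_1$, and adds $-4[R_1]$ to the $2$-cell. It is a homotopy equivalence, and hence a homotopy equivalence relative to $\partial\Delta\times\C$. Transfer it to $Z_\Delta$, and extend it equivariantly to the two translates of $Z_\Delta$ and by the identity elsewhere. We obtain a map $\tau:Z\to Z$ that commutes with $\gamma$ and satisfies
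$$\tau_*[R_i]=-[R_i],\qquad \tau_*[E]=[E]-4\sum_i[R_i].$$
The set $Z_\Delta\times E$ embeds in $U_+$ away from $D_+$. So $\tau\times{\rm id}$ induces a homotopy equivalence $\hat\tau$ of $U_+$ that preserves this set and is the identity outside it.

Put $f=\hat c\circ\hat\tau$. Since $c$ reverses the orientation of complex curves, $(c\tau)_*$ permutes the $[R_i]$ and sends $[E]$ to $-[E]+4\sum[R_i]$. On the latter class $\alpha$ takes the value $-6+12=6$. Hence $(c\tau)^*\alpha=\alpha$, and so $f^*\pi^*[H_-]=\pi^*[H_+]$ in rational cohomology. Also $f^*[D_-]=[D_+]$. As $H^2(U_+,\Z)$ is torsion free, we conclude that $f^*c_1(L_-)=c_1(L_+)$.
\end{proof}

\subsection{Complete Intersections}
Wang and Du \cite{WaDu16} found pairs of diffeomorphic complete intersection threefolds with different first Chern classes, and these have different Hodge numbers \cite{KoPl22}. We need arbitrarily large collections.

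\begin{lemma}\label{cilem}
For every $s$ there are smooth complete intersection threefolds $B_0,\ldots,B_s$ with pairwise distinct $h^{0,3}$ that are diffeomorphic by maps preserving the hyperplane class $h$.
\end{lemma}

\begin{proof}
To a polynomial $P(x)=\sum n_ix^i$ with nonnegative integer coefficients we associate a smooth complete intersection threefold with $n_i$ equations of degree $2^i$. Its degree is $h^3=2^{P'(1)}$. Put
$$\kappa=P(2)-P(1)-4,\qquad \mu=P(4)-P(1)-4,\qquad \nu=P(8)-P(1)-4.$$
The first three power sums of the Chern roots are $-\kappa h$, $-\mu h^2$ and $-\nu h^3$. Newton's identities and Riemann--Roch give $c_1=-\kappa h$, $p_1=-\mu h^2$, and
$$c_3=-\tfrac16(\kappa^3+3\kappa\mu+2\nu)h^3,\qquad h^{0,3}=1+\tfrac1{48}\kappa(\kappa^2+\mu)h^3.$$
By the classification of simply connected $6$-manifolds with torsion free homology \cite{Wal66,Jup73}, the threefold together with $h$ is determined up to diffeomorphism by $h^3$, $p_1$, $c_3$ and the parity of $\kappa$. So it suffices to vary $\kappa$ by even integers while fixing $P'(1)$, $\mu>0$ and $\kappa^3+3\kappa\mu+2\nu$.

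Let $P_0=b(1+x+\cdots+x^{\ell+3})$, with invariants $\kappa_0,\mu_0,\nu_0$. For $0\leq j\leq s$ put $a_j=1176j$ and
$$P_j=P_0+(x-1)^2(x-4)\bigl(a_j+(x-2)\Gamma_j(x)\bigr),$$
where $\Gamma_j$ is a polynomial of degree less than $\ell$ with coefficients in $\{0,\ldots,7\}$. We fix $b$, depending only on $s$, so that all such $P_j$ have nonnegative coefficients. The values $P_j(1)$, $P_j'(1)$ and $\mu_j$ are independent of $j$, while
$$\kappa_j=\kappa_0-2a_j,\qquad \nu_j=\nu_0+196a_j+1176\,\Gamma_j(8).$$
The remaining condition becomes
$$\Gamma_j(8)=j\,(3\kappa_0^2-6\kappa_0a_j+4a_j^2+3\mu_0-196).$$
As $\ell\to\infty$, $\kappa_0$ grows like $2^\ell$ and $\mu_0$ like $4^\ell$. So for large $\ell$ the right hand side lies in $[0,8^\ell)$, and its digits in base $8$ are the coefficients of the required $\Gamma_j$.
\end{proof}

\subsection{Proof of Theorems \ref{hirzthm} and \ref{hodgethm}}
For Theorem \ref{hodgethm}(1) we apply Theorem \ref{flexthm} to the products $U_-^j\times U_+^{s-j}$, which have $h^{0,2}=j$. For Theorem \ref{hodgethm}(2) we apply it, with $n\geq 6$, to the threefolds of Lemma \ref{cilem}.

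We turn to Theorem \ref{hirzthm}. Basic Betti numbers are topological invariants, so only one implication needs proof. Let $\cR$ be the ring of real symmetric polynomials in $x,y$ modulo terms of degree greater than $D$, and let $\cR_{\geq2}$ be the ideal of elements without constant or linear term. For a semiprojective variety put $h_U=\sum h^{p,q}(U)x^py^q\in\cR$. A linear combination of Hodge numbers is a linear form $\Lambda$ on $\cR$. It is a combination of Betti numbers exactly when it vanishes on the kernel of the substitution $y=x$, which is the ideal $(x-y)^2\cR$.

Let $\cA\subset\cR$ be the subalgebra spanned by the $h_P$, for $P$ smooth, projective and simply connected. We claim that $\cR_{\geq2}\subset\cA$. The point and $\PP^1$ give $1,xy\in\cA$. Let $P'$ be any smooth projective variety, embedded with codimension $c\geq2$ in a projective space. Blowing it up shows that
$$xy\bigl(1+xy+\cdots+(xy)^{c-2}\bigr)h_{P'}\in\cA.$$
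The middle factor is invertible in $\cA$. The $h_{P'}$ span $\cR$, as one sees from products of projective lines and elliptic curves. Hence $xy\cR\subset\cA$. Modulo $xy\cR$, a hypersurface of dimension $j\geq 2$ and large degree has Hodge polynomial $1+p_g(x^j+y^j)$ with $p_g\neq0$. This proves the claim. Fix finitely many $P$ whose Hodge polynomials span $\cA$.

The threefolds $U_\pm$ have the same Betti numbers, so $h_{U_-}-h_{U_+}=(x-y)^2u$, where $u$ has constant term $1$ by Proposition \ref{threeprop}. For two of the threefolds of Lemma \ref{cilem}, $h_{B_1}-h_{B_0}$ is a nonzero multiple of $x^3+y^3-x^2y-xy^2=(x-y)^2(x+y)$. Let $n_0\geq D$ be so large that Theorem \ref{flexthm} applies, for all $n\geq n_0$, to the pair $B_0,B_1$ and to the finitely many pairs $U_\pm\times P$. By \eqref{hodgeeq} the basic Hodge polynomial associated to $U$ is $h_U/(1-xy)$ in $\cR$. So a contact invariant $\Lambda$ vanishes on
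$$\frac{(x-y)^2u}{1-xy}\,\cR_{\geq2},\qquad \frac{(x-y)^2(x+y)}{1-xy},\qquad \frac{(x-y)^2u}{1-xy}.$$
The first of these is $(x-y)^2\cR_{\geq2}$, since $u/(1-xy)$ is a unit. Together with the other two it spans $(x-y)^2\cR$. \qed

\section{$\cS$-Stability}

A transversely holomorphic flow on a compact manifold has a versal deformation, parameterized by its Kuranishi space \cite{GHS83}. Following Definition 3.4 of \cite{BHT21}, a Sasakian structure is {\bf $\cS$-stable} if all flows in some neighborhood of its Reeb flow in the Kuranishi space are Sasakian. One may instead test only the transversely K\"ahler deformations. Theorem \ref{stabthm} holds for both versions, since the destabilizing deformations below are transversely K\"ahler.

\subsection{Regular Structures without Vector Fields}
We begin with a standard consequence of the deformation theory of circle fibrations, cf. \cite{GHS83,Noz14}.

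\begin{lemma}\label{reglem}
Let $(M,\cS)$ be regular over $X$, with polarizing class $\zeta$, and suppose that $H^0(X,TX)=0$. Then $\cS$ is $\cS$-stable if and only if $\zeta$ remains of type $(1,1)$ in every deformation of $X$ over a small disc.
\end{lemma}

\begin{proof}
A deformation $X_t$ of $X$ defines a deformation of the transverse holomorphic structure on the fixed fibration $M\to X$. If one of these flows is Sasakian, its transverse K\"ahler class is a nonzero element of the kernel $\R\zeta$ of $H^2(X,\R)\to H^2(M,\R)$. Then $\zeta$ has type $(1,1)$ on $X_t$. By versality this proves the only if part.

Conversely, consider the Kuranishi family over its reduced base $(S,0)$, with maximal ideal $\mathfrak m$. On a local transversal the first return map of the flow is holomorphic in the point and in the parameter, and it is the identity modulo $\mathfrak m$. Suppose that all these maps are the identity modulo $\mathfrak m^j$. A change of transversal conjugates the return map by a holonomy map. So the terms of order $j$ glue to a section of $TX\otimes\mathfrak m^j/\mathfrak m^{j+1}$, which must vanish. By induction and Krull's intersection theorem, the return maps are the identity.

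Thus the nearby flows are circle fibrations with the same Euler class, and their leaf spaces form a holomorphic deformation $X_t$ of $X$ over $S$. The locus where $\zeta$ has type $(1,1)$ is analytic. By hypothesis it contains every curve germ through $0$, so it is a neighborhood of $0$. Then $\zeta$ is the class of a line bundle on the family, and this bundle is ample on $X_t$ for $t$ near $0$. A connection whose curvature is a K\"ahler form on $X_t$ makes the corresponding flow Sasakian.
\end{proof}

\subsection{Sphere Bundles over Surfaces}

\begin{proposition}\label{surfprop}
Let $(B,L)$ be a polarized smooth projective surface with $p_g=1$ and $H^0(B,TB)=0$, and let $n\geq4$. Perform the construction of Section \ref{constr} with $m$ large and the $e_\alpha$ general. The resulting Sasakian structure is $\cS$-stable if and only if $c_1(L)$ remains of type $(1,1)$ in every deformation of $B$ over a small disc.
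\end{proposition}

\begin{proof}
We first show that the traceless endomorphisms of $F$ satisfy
\begin{equation}\label{vanish}
H^0(B,\End_0F)=H^2(B,\End_0F)=0.
\end{equation}
Let $\mathcal N$ be $\cO$ or $K_B$, and let $\theta$ span $H^0(B,\mathcal N)$. By Serre duality it suffices to prove that every homomorphism $\phi:F^*\to F^*\otimes\mathcal N$ is a multiple of ${\rm id}\otimes\theta$. Consider the sequence
$$0\to Q^*\to\C^N\otimes L^m\to F^*\to0.$$
For large $m$ we have $H^1(B,Q^*\otimes\mathcal N\otimes L^{-m})=0$. Hence $\phi$ is induced by $\Psi\otimes\theta$ for some $\Psi\in\End(\C^N)$, and $\Psi$ preserves the $3$-planes in $\C^N$ defined by the fibers of $Q^*$. Since $N>3$, there is a finite set of $3$-planes in $\C^N$ whose only common endomorphisms are the scalars. For large $m$ we can prescribe the values of the $e_\alpha$ at that many points of $B$. So the condition that the planes at these points have only scalar common endomorphisms is nonempty and Zariski open. For general $e_\alpha$ it follows that $\Psi$ is a scalar, and this proves \eqref{vanish}.

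Let $p:X=\PP(F)\to B$ be the projection. Since $H^i(X,T_{X/B})=H^i(B,\End_0F)$, we get $H^0(X,TX)=0$, and Lemma \ref{reglem} applies with $\zeta=c_1(\cO_X(1))$. Moreover,
$$c_1(X)=r\zeta+p^*\bigl(c_1(B)+c_1(F)\bigr)=r\zeta-Nm\,p^*c_1(L).$$
The class $c_1(X)$ always remains of type $(1,1)$. So $\zeta$ remains of type $(1,1)$ exactly when $p^*c_1(L)$ does.

Since $p_*\cO_X=\cO_B$ and $R^1p_*\cO_X=0$, every small deformation $X_t$ admits holomorphic maps $p_t:X_t\to B_t$, extending $p$, to a deformation of $B$ (\cite{Hor76}, Theorem 8.2). Conversely, $H^2(X,T_{X/B})=0$ implies that $H^i(X,TX)\to H^i(X,p^*TB)$ is surjective for $i=1$ and injective for $i=2$. Under these conditions every small deformation $B_t$ arises in this way (\cite{Hor74}, Theorem 6.1). Finally, $p_t^*$ is an injective morphism of Hodge structures. Hence $p^*c_1(L)$ has type $(1,1)$ on $X_t$ if and only if $c_1(L)$ has type $(1,1)$ on $B_t$.
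\end{proof}

\subsection{Proof of Theorem \ref{stabthm}}
Let $\Sigma$ be a general complete intersection of type $(6,6)$ in $\PP(1,2,2,3,3)$. It is a smooth simply connected surface with ample canonical class and $K_\Sigma^2=p_g=1$ \cite{Cat79}. Let $B_0$ be its blowup at two points, with exceptional curves $R_1,R_2$. Let $B_1$ be the blowup at one point of a K3 surface with an ample class $H$ of square $2$, and let $R$ be the exceptional curve. Both surfaces are simply connected, have $p_g=1$, and have no holomorphic vector fields. Both intersection forms are odd of signature $(3,20)$, so they are isomorphic.

Choose a large positive solution of the Pell equation $b^2-2a^2=1$, and put
$$L_0=2aK_\Sigma-R_1-R_2,\qquad L_1=bH-2R.$$
These classes are ample, and both have square $4a^2-2$. They are primitive, because $L_0\cdot R_1=1$ and $b$ is odd. They are not characteristic, because a characteristic vector of a unimodular lattice of odd rank has odd square. By a theorem of Wall \cite{Wal62}, the isometry group of a unimodular lattice with $b^+,b^-\geq2$ is transitive on the primitive noncharacteristic vectors of a given square. So there is an isometry taking $L_1$ to $L_0$. By the Whitehead--Milnor theorem it is induced by a homotopy equivalence $B_0\to B_1$.

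For each $n\geq4$, Theorem \ref{flexthm} now gives regular Sasakian structures $\cS_0$ and $\cS_1$ on one simply connected contact manifold of dimension $2n+1$. Its proof allows any large $m$ and general $e_\alpha$, so Proposition \ref{surfprop} applies to both.

We have $L_0=2aK_{B_0}-(2a+1)(R_1+R_2)$. Exceptional curves persist under small deformations \cite{Kod63}, so $L_0$ remains of type $(1,1)$. Hence $\cS_0$ is $\cS$-stable. By the local Torelli theorem, the K3 surface has a deformation over a disc in which $H$ has type $(1,1)$ only on the central fiber. Blowing up a section gives a deformation of $B_1$ in which $L_1$ does not remain of type $(1,1)$. Hence $\cS_1$ is $\cS$-unstable. \qed

\end{document}
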